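\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}

\def\Real{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\GVL{\text{\rm GVL}}
\def\CL{\text{\rm CL}}
\def\DL{\text{\rm DL}}
\def\id{\text{\rm id}}

\title{Triviality criteria for Losik classes\\ of codimension-one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The codimension-one foliations of closed manifolds with trivial first Chern-Losik class are determined. Over the second order frame bundle, the class is trivial exactly when the foliation is transversely affine. Over the infinite order frame bundle, the affine structure is allowed to break down, in an explicitly described way, in finitely many components of Reeb type, and this does happen. The same criteria hold for the Godbillon-Vey-Losik class of the associated circle bundle. For a foliation without holonomy, each of these classes is trivial if and only if the foliation is defined by a smooth closed 1-form. This settles the Liouville case left open by Bazaikin and Galaev.

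\vskip0.5cm

\tableofcontents
\end{abstract}

\section*{Introduction}

Let $\F$ be a smooth codimension-one foliation on a manifold $M$, and let $X=M/\F$ be its leaf space. Losik \cite{L90,L15} showed that the Gelfand-Fuchs cohomology gives characteristic classes of $\F$ in the de~Rham cohomology of the frame bundle $S(X)$ and of its quotients $S'(X)=S(X)/{\rm GL}(1,\Real)$ and $S''(X)=S(X)/{\rm O}(1)$. Bazaikin and Galaev \cite{BG} studied the first Chern-Losik class $\CL_1\in H^2(S'(X))$, the Godbillon-Vey-Losik class $\GVL$, which lies in $H^3(S''(X)/\Z)$ or in $H^3(S''(X))$, and the Duminy-Losik class $\DL$. The classes $\CL_1$ and $\GVL$ also have versions over the second order frame bundle $S_2(X)$.

The main theorem of \cite{BG} is a sufficient condition for non-triviality. If some holonomy group contains a non-hyperbolic element of infinite order, then $\CL_1$ and $\GVL\in H^3(S''(X)/\Z)$ are non-trivial. Losik \cite{L90} had found another such condition, for a circle diffeomorphism with different derivatives at two fixed points. In the opposite direction, it is shown in \cite{BG} that $\DL=0$ if and only if $\F$ has a transverse affine connection, and that all the classes then vanish. This covers the foliations without holonomy that have a Diophantine rotation number. The case of Liouville rotation numbers is left open there. The later papers \cite{BGG,BEG} treat $\GVL\in H^3(S_2''(X))$ for a family of Reeb foliations, and analogues of the classes in higher codimension.

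Here we replace the sufficient conditions by necessary and sufficient ones, for all foliations of closed manifolds.

\medskip

{\bf Theorem.} {\it Let $\F$ be a codimension-one foliation on a closed manifold. Each of the classes $\CL_1\in H^2(S_2'(X))$ and $\GVL\in H^3(S_2''(X)/\Z)$ is trivial if and only if $\F$ admits a transverse affine connection.}

\medskip

For frames of infinite order this statement is false. The right condition is that $\F$ be \emph{almost affine} (Definition~\ref{defAA}). This means that $\F$ is transversely affine near the complement of finitely many open saturated sets that fibre over the circle and are bounded by compact hyperbolic leaves. In addition, the affine structures induced on such a circle by the boundary leaves must have matching holonomy, and two distinct ones must have no point of contact of infinite order.

\medskip

{\bf Theorem.} {\it Let $\F$ be a codimension-one foliation on a closed manifold. Each of the classes $\CL_1\in H^2(S'(X))$ and $\GVL\in H^3(S''(X)/\Z)$ is trivial if and only if $\F$ is almost affine. If every compact leaf meets a closed transversal, this is equivalent to the existence of a transverse affine connection.}

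\medskip

We construct foliations of the 2-torus that are almost affine but not affine. For them $\CL_1$ is non-trivial in $H^2(S_2'(X))$ and trivial in $H^2(S'(X))$. For foliations without holonomy we can also treat the class $\GVL\in H^3(S''(X))$.

\medskip

{\bf Theorem.} {\it Let $\F$ be a codimension-one foliation without holonomy on a closed connected manifold. Either $\F$ is defined by a smooth closed non-vanishing $1$-form and all the above classes are trivial, or $H^*(S''(X))\cong H^*(W_1)$ and all of them are non-trivial.}

\medskip

The second alternative occurs for every Liouville rotation number. Hence the Morita-Tsuboi Theorem \cite{MT}, on the vanishing of the Godbillon-Vey class for foliations without holonomy, fails for all these classes.

The proofs start from a cohomological equation for a primitive of the Chern-Losik form. Versions of this equation are used in \cite{BG,BEG}. We combine it with the classical structure theory of codimension-one foliations and with an estimate of Yoccoz \cite{Yoc}. The main new steps are a recurrence property for the jets of iterates of a circle diffeomorphism (Lemma~\ref{lemrec}) and a unique continuation property for the affine structures that come from hyperbolic leaves (Lemmas~\ref{lemUC} and~\ref{lemdist}).

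\section{Losik classes and affine structures}\label{sec1}

All manifolds and maps are of class $C^\infty$. We write a $\D_1$-space $X$ as the quotient of a one-dimensional manifold $T$ by a pseudogroup $\Gamma$. A form on a frame bundle over $X$ is a $\Gamma$-invariant form on the corresponding bundle over $T$. For a leaf space, $T$ is a complete transversal and $\Gamma$ is the holonomy pseudogroup. (In \cite{BG} all leaf-preserving \'etale maps are admitted as morphisms. By Baire's theorem such a map is a holonomy map near each point of an open dense set, so the invariant forms are the same.)

Let $U\subset T$ be an interval with a coordinate $x$. Up to the action of ${\rm O}(1)$, a frame $z:(\Real,0)\to U$ is determined by the jet of the function $u=\ln|(z^{-1})'|$. Thus $S''(U)$ is the space of infinite jets $j_xu$ of functions, with the coordinates $x$ and $p_j=u^{(j)}(x)$, $j\geq0$. The group $\Z$ acts by shifting $p_0$, and $S'(U)$ is obtained by omitting $p_0$. For frames of order $m$ only the $p_j$ with $j<m$ are kept. The coordinates of \cite{BG} are $x_0=x$, $x_1=-p_0$, $x_2=-p_1$. A local diffeomorphism $g$ acts on the functions $u$ by
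$$g^*u=u\circ g+\ln|g'|,$$
and its lift $\tilde g$ sends $j_x(g^*u)$ to $j_{g(x)}u$. The classes $\CL_1$ and $\GVL$ are represented by the canonical forms
$$cl_1=d\theta_1=dx\wedge dp_1,\qquad gvl=\theta_1\wedge cl_1,\qquad\text{where}\quad\theta_1=dp_0-p_1dx .$$
A smooth form on an infinite jet space depends \emph{locally} on finitely many coordinates. In particular, a smooth function is continuous in the product topology, and hence bounded on a product of compact intervals.

An affine connection on $U$, or \emph{affine structure}, is given by a function $u$ defined up to an additive constant. The affine coordinate is $\int e^u dx$. We call $u$ the \emph{potential} of the structure and write $\sigma_u(x)=(x,u'(x),u''(x),\dots)$ for the corresponding section of $S'(U)$. The form
$$\lambda_u=(u'(x)-p_1)\,dx$$
depends only on the structure, and $d\lambda_u=cl_1$. We will use the following implications \cite[Theorem 1, Propositions 2--4]{BG}:
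\begin{equation}\label{known}
\begin{gathered}
X\text{ has an affine connection}\ \Leftrightarrow\ \DL=0\ \Rightarrow\ \CL_1=0\in H^2(S_2'(X))\\
\Leftrightarrow\ \GVL=0\in H^3(S_2''(X)/\Z)\ \Rightarrow\ \GVL=0\in H^3(S''(X)/\Z)\\
\Rightarrow\ \CL_1=0\in H^2(S'(X))\ \text{ and }\ \GVL=0\in H^3(S''(X)).
\end{gathered}
\end{equation}

Suppose that $\CL_1=0$ in $H^2(S'(X))$, and let $\lambda$ be an invariant primitive of $cl_1$. By the Poincar\'e Lemma, over each coordinate interval
$$\lambda=-p_1dx+dH$$
for a smooth function $H(x,p)$, $p=(p_1,p_2,\dots)$. For an element $g:U\to V$ of $\Gamma$ between two intervals, the invariance of $\lambda$ means that
\begin{equation}\label{coh}
H_V\circ\tilde g+\ln|g'|-H_U=c(g)
\end{equation}
is a constant. Clearly $c(gh)=c(g)+c(h)$. If $U\subset V$ and $H_U$ is the restriction of $H_V$, then $c(g)$ does not depend on the coordinate on $V$.

We call an affine structure \emph{adapted} if $\sigma_u^*\lambda=0$, i.e., if $H\circ\sigma_u-u$ is locally constant. This property is preserved by $\Gamma$.

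\section{Fixed points of the holonomy}

We need two classical estimates. The first is Hadamard's inequality for the $C^j$-norms on an interval of length one:
\begin{equation}\label{had}
\|w\|_j\leq C_N\|w\|_0^{1-j/N}\|w\|_N^{j/N},\qquad 0\leq j\leq N.
\end{equation}
The second is a higher order form of Denjoy's distortion estimate, cf. \cite{Her,Yoc}.

\begin{lem}\label{lemD}
Let $g$ be a map of a compact interval or of the circle to itself, with $g'>0$. If the intervals $J_i=g^i(J)$, $0\leq i<n$, have disjoint interiors, then on $J$
$$|D^r\ln(g^n)'|\leq C_r|J|^{-r},\qquad r\geq1,$$
where $C_r$ depends only on $g$ and $r$.
\end{lem}

{\bf Proof.} Let $\psi=\ln g'$ and $u_i=\ln(g^i)'=\sum_{l<i}\psi\circ g^l$. Since $\sum|J_l|$ is bounded, so is the oscillation of $u_i$ on $J$. Hence $(g^i)'\leq C|J_i|/|J|$ on $J$. By the chain rule,
$$u_n^{(r)}=\sum_{i<n}\sum_{l=1}^r(\psi^{(l)}\circ g^i)\,\big((g^i)'\big)^l\,P_{r,l}\big(u_i',\dots,u_i^{(r-l)}\big),$$
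where $P_{r,l}$ is a universal polynomial, homogeneous of weight $r-l$ when $u_i^{(j)}$ has weight $j$. By induction on $r$, each term is at most $C|J_i|^l|J|^{-r}$. Summation over $i$ gives the estimate. \qed

\medskip

The next theorem contains the main theorem of \cite{BG}, which is proved there by means of Szekeres vector fields. The comparison of two fixed points at the end of the proof is Losik's idea \cite{L90}.

\begin{theorem}\label{Thfix}
Let $X=T/\Gamma$ be any $\D_1$-space with $\CL_1=0$ in $H^2(S'(X))$. Let $U\subset V$ be intervals and let $g:U\to V$ be an increasing element of $\Gamma$, different from the identity. Then $g$ has at most one fixed point $a$, and $\ln g'(a)=c(g)\neq0$.
\end{theorem}

{\bf Proof.} Let $a\in U$ be an endpoint of a component of $\{x\in U:g(x)\neq x\}$. Reflecting the coordinate and replacing $g$ by $g^{-1}$ if necessary, we may assume that $a<g(x)<x$ on some interval $(a,y]$. Put $J=[g(y),y]$ and $u_n=\ln(g^n)'$. The equation \eqref{coh} for $g^n$ gives
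$$H(g^n(x),0)+u_n(x)-H(\sigma_{u_n}(x))=nc(g),\qquad x\in J.$$
By Lemma~\ref{lemD}, the points $\sigma_{u_n}(x)$ stay in a compact set. So $u_n-nc(g)$ is bounded on $J$, uniformly in $n$. Since $u_n/n\to\ln g'(a)$, we get $c(g)=\ln g'(a)$. Since $|g^n(J)|\to0$, the functions $u_n$ are not bounded from below, and therefore $c(g)\neq0$.

If $g$ has a fixed point, then such an endpoint $a$ exists, and by the above it is an isolated fixed point. If there is another fixed point, take the nearest one $b$ on its side of $a$. Then $\ln g'(a)=c(g)=\ln g'(b)$. This is impossible, since the logarithmic derivatives at two adjacent hyperbolic fixed points have opposite signs. \qed

\section{Codimension-one foliations without holonomy}

Let $\Lambda$ be a finitely generated group of increasing diffeomorphisms of $\Real$ that acts freely. By H\"older's theorem, $\Lambda$ is free Abelian \cite{Navas}.

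\begin{theorem}\label{Thfree}
Suppose that $\Lambda$ is not smoothly conjugate to a group of translations. Then every $\Lambda$-invariant smooth function on $S''(\Real)$ is constant. Consequently, for $X=\Real/\Lambda$ the complex $\Omega^*(S''(X))$ is isomorphic to the Gelfand-Fuchs complex $C^*(W_1)$, and the classes $\GVL\in H^3(S''(X))$ and $\CL_1\in H^2(S'(X))$ are non-trivial.
\end{theorem}

A cyclic group acting freely is smoothly conjugate to translations, so the rank of $\Lambda$ is at least two. Choose two independent elements and a coordinate in which the first one is $x\mapsto x+1$. The second one, $\varphi$, covers a circle diffeomorphism with an irrational rotation number $\alpha$. By Denjoy's theorem, all orbits of $\Lambda$ are dense. This circle diffeomorphism is not smoothly conjugate to a rotation. Otherwise $\Lambda$ would commute with a dense group of translations and so would consist of translations.

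\begin{lem}\label{lemrec}
There exist $g_n\in\Lambda\setminus\{\id\}$ and $x_n\in[0,1]$ such that $D^r(g_n-\id)(x_n)\to0$ for every $r\geq0$.
\end{lem}

{\bf Proof.} Let $r_n/q_n$ be the convergents of $\alpha$, and put
$$\alpha_n=|q_n\alpha-r_n|,\qquad h_n=\varphi^{q_n}-r_n\in\Lambda,\qquad M_n=\max|h_n-\id|.$$
Recall that $\alpha_n\leq M_n$, $M_n\to0$, $\alpha_{n+2}\leq\alpha_n/2$ and $1/2\leq q_{n+1}\alpha_n\leq1$. Yoccoz \cite{Yoc} proved that for each $N$ there is a constant $C$ such that, for large $n$,
\begin{equation}\label{yoc}
M_{n+1}\big(1-CM_n^{1/2}\big)\leq M_n\Big(\frac{\alpha_{n+1}}{\alpha_n}+CM_n^N\Big).
\end{equation}
The estimate is stated in this form in \cite[Section 6]{FK}.

Suppose that for some $N$ we have $M_{n+1}\geq M_n^N$ for all large $n$. Then $M_n^{N+1}\leq M_nM_{n+1}$, and \eqref{yoc} gives
$$\frac{M_{n+1}}{\alpha_{n+1}}\leq(1+o(1))\frac{M_n}{\alpha_n}.$$
As $\alpha_n$ decays exponentially, it follows that $M_n\leq C\alpha_n^{1/2}$. Hence
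$$\alpha_n^N\leq M_n^N\leq M_{n+1}\leq C\alpha_{n+1}^{1/2},$$
so $q_{n+2}\leq Cq_{n+1}^{2N}$ and $\alpha$ is Diophantine. By the Herman-Yoccoz theorem \cite{Yoc}, $\varphi$ is then smoothly conjugate to a rotation, a contradiction.

Thus, along a subsequence, $M_{n+1}=M_n^{N_n}$ with $N_n\to\infty$. For such $n$ let $J=[x_n,x_n+M_n]$, $x_n\in[0,1]$, be an interval one of whose endpoints is mapped by $h_n$ to the other. Its images under $\varphi^i$, $0\leq i<q_{n+1}$, have disjoint interiors on the circle. Put $g_n=h_{n+1}$ and
$$w_n(s)=M_n^{-1}(g_n-\id)(x_n+sM_n),\qquad s\in[0,1].$$
Then $\|w_n\|_0\leq M_n^{N_n-1}$. In particular, the mean value of $g_n'$ on $J$ tends to one. Lemma~\ref{lemD} now shows that $w_n$ is bounded in every $C^r$-norm. By \eqref{had} with $N=2r$,
$$|D^r(g_n-\id)(x_n)|\leq M_n^{1-r}\|w_n\|_r\leq C_rM_n^{1-r+(N_n-1)/2}\to0.\eqno\qed$$

We now extract a vector field from the elements $g_n$. Arguments of this kind are familiar for non-discrete pseudogroups, see e.g. \cite{Nakai}.

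\medskip

{\bf Proof of Theorem \ref{Thfree}.} Let $F$ be a non-constant invariant function. The orbits of $\Lambda$ are dense, so $F$ is not a function of $x$ alone. Take an open set on which $F$ depends on finitely many coordinates and on at least one $p_j$, and let $m$ be the largest such $j$. On a smaller open box $\mathcal U$ we have $F=F(x,p_0,\dots,p_m)$ and $\partial F/\partial p_m\neq0$. Choose a function $u$ whose jets over some open interval lie in $\mathcal U$. The elements $g_n$ commute with $\Lambda$. So, passing to a subsequence and moving the points $x_n$ by a fixed element of $\Lambda$, we may assume that $x_n$ tends to a point $x_*$ of this interval.

There is an open neighborhood $\mathcal V$ of the infinite jet of the identity at $x_*$ with the following property. If $g\in\Lambda$ and $j_xg\in\mathcal V$, then near $x$ the invariance of $F$ gives
$$F\big(j^m_x(u\circ g+\ln g')\big)=F\big(j^m_{g(x)}u\big).$$
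This is an ordinary differential equation of order $m+1$ for $g$, and the identity is a solution. Since $\partial F/\partial p_m\neq0$, after shrinking $\mathcal V$ it takes the form
\begin{equation}\label{ode}
g^{(m+1)}=E(x,g,\dots,g^{(m)})
\end{equation}
with a smooth function $E$. Let $G_a$ be the solution of \eqref{ode} with $m$-jet $a$ at $x_*$, and let $G_{a_0}=\id$. There is a compact interval $I$ around $x_*$ such that, for $a$ close to $a_0$, the solution $G_a$ is defined on $I$, depends smoothly on $a$, and has all its jets over $I$ in $\mathcal V$.

For large $n$, let $G_{a_n}$ be the solution with the same $m$-jet at $x_n$ as $g_n$. Then $a_n\to a_0$. The set of points of $I$ at which $g_n$ and $G_{a_n}$ have the same infinite jet contains $x_n$ and is closed. It is also open, because $g_n$ satisfies \eqref{ode} near each such point. Hence $g_n=G_{a_n}$ on $I$, and $\varepsilon_n=|a_n-a_0|\neq0$. Along a subsequence, $(a_n-a_0)/\varepsilon_n$ converges to a unit vector. Then $(g_n-\id)/\varepsilon_n$ converges on $I$ to a smooth function $v$ whose $m$-jet at $x_*$ is this vector.

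For $\gamma\in\Lambda$ and $x\in I$,
$$\frac{g_n(\gamma(x))-\gamma(x)}{\varepsilon_n}=\frac{\gamma(g_n(x))-\gamma(x)}{\varepsilon_n}\longrightarrow\gamma'(x)v(x).$$
The images of the interior of $I$ cover $\Real$. So the pointwise limit of $(g_n-\id)/\varepsilon_n$ exists everywhere, and it is a smooth non-zero $\Lambda$-invariant vector field. It has no zeros, since the orbits are dense. In the time coordinate of this field, $\Lambda$ acts by translations. This contradiction proves the first statement.

Identify $S''(\Real)$ with the bundle of positive frames. The components $\theta_0,\theta_1,\dots$ of the Gelfand-Kazhdan form are an invariant coframe on it \cite[Section 2]{BG}. The coefficients of an invariant form in this coframe are invariant functions, hence constants. Thus $\Omega^*(S''(X))\cong C^*(W_1)$, and $gvl$ corresponds to the generator of $H^3(W_1)\cong\Real$ \cite{Fuchs}. Finally, if $\lambda$ were a primitive of $cl_1$ on $S'(X)$, then $\lambda-\theta_1$ would be a $1$-cocycle of $W_1$. It would vanish, as $[W_1,W_1]=W_1$. But $\theta_1$ involves $dp_0$ and $\lambda$ does not. \qed

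\begin{cor}\label{corwh}
Let $\F$ be a foliation without holonomy on a closed connected manifold. If $\F$ is defined by a smooth closed non-vanishing $1$-form, then all the classes in \eqref{known} are trivial. Otherwise they are all non-trivial, and $H^*(S''(M/\F))\cong H^*(W_1)$.
\end{cor}

{\bf Proof.} The leaf space of the universal covering is a line, see (F3) in Section~\ref{secmain}. A deck transformation acting non-trivially on this line has no fixed points on it, since $\F$ has no holonomy. So $M/\F=\Real/\Lambda$ with $\Lambda$ as above. The closed $1$-forms defining $\F$ correspond to the coordinates in which $\Lambda$ acts by translations. It remains to apply Theorem~\ref{Thfree} and \eqref{known}. \qed

\medskip

For every Liouville number $\alpha$ there is a smooth circle diffeomorphism with rotation number $\alpha$ that is not smoothly conjugate to a rotation \cite[Chapter XI]{Her}. Its suspension is a foliation of the torus without holonomy for which all the classes are non-trivial.

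\begin{cor}\label{corkappa}
Suppose that $\Lambda$ preserves a primitive $\lambda$ of $cl_1$ on $S'(\Real)$. Then there are a coordinate $t$ in which $\Lambda$ acts by translations and a number $\kappa$ such that $c(t\mapsto t+s)=\kappa s$ on $\Lambda$. If $\Lambda$ is not cyclic, then all translations preserve $\lambda$.
\end{cor}

{\bf Proof.} The coordinate exists by Theorem~\ref{Thfree}, and the cyclic case is clear. Otherwise $H(t+s,p)-H(t,p)=c(s)$ for $s$ in a dense subgroup of $\Real$. By continuity this holds for all $s$, with a continuous additive function $c$. \qed

\section{Affine structures defined by hyperbolic points}

In this section $\Gamma$ preserves an orientation, and $\lambda$ is a fixed invariant primitive of $cl_1$. A point of $T$ is \emph{hyperbolic} if it is fixed by an element of $\Gamma$ with derivative different from one. By Sternberg's theorem \cite{St}, such a point is the origin of a \emph{linear chart}. This is a coordinate $x\in(-1,1)$ such that $x\mapsto kx$ belongs to $\Gamma$ for some $0<k<1$.

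In a linear chart we normalize $H$ by $H(0,0)=0$. At the point $(0,0)$, the equation \eqref{coh} gives $c=\ln k$. Therefore
\begin{equation}\label{scal}
H(x,p_1,p_2,\dots)=H(k^{-1}x,kp_1,k^2p_2,\dots),\qquad |x|<k.
\end{equation}
For a multi-index $\nu\neq0$ put $\|\nu\|=\sum j\nu_j$. Iterating \eqref{scal} and its derivatives, and using smoothness at the origin, we obtain
\begin{equation}\label{tay}
H(x,0)=H(0,p)=0,\qquad \partial_p^\nu H(x,0)=A_\nu x^{\|\nu\|}
\end{equation}
with constants $A_\nu$. We write $\partial H/\partial p_j(x,0)=A_jx^j$. Only finitely many of the $A_j$ are non-zero.

By \eqref{tay}, the \emph{standard} structure $u=0$ of a linear chart is adapted. We call a germ of an affine structure \emph{distinguished} if it is the pull-back, by an element of $\Gamma$, of a germ of the standard structure of some linear chart. A structure on an interval is distinguished if all its germs are. Distinguished structures are adapted.

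\begin{lem}\label{lemUC}
Let $u$ be the potential of an adapted structure defined near a point $x_0\neq0$ of a linear chart. If $u^{(j)}(x_0)=0$ for all $j\geq1$, then $u$ is constant near $x_0$.
\end{lem}

{\bf Proof.} Let $u(x_0)=0$, so that $u=H\circ\sigma_u$. Near $(x_0,0)$ the function $H$ depends only on $x,p_1,\dots,p_m$ for some $m\geq1$. Put $A_0=-1$. By Taylor's formula, near $x_0$
\begin{equation}\label{ineq}
\Big|\sum_{j=0}^mA_jx^ju^{(j)}\Big|\leq C\sum_{j=1}^m|u^{(j)}|^2.
\end{equation}
Let $r\geq0$ be the largest index with $A_r\neq0$, and let $\mu(\delta)$ be the maximum of $|u^{(r)}|$ on $[x_0,x_0+\delta]$, where $\delta$ is small. On this interval $|u^{(j)}|\leq\delta\mu(\delta)$ for $j<r$, and in any case $|u|\leq\mu(\delta)$. Extend $u$ by zero to the left of $x_0$ and apply \eqref{had} on $[x_0+\delta-1,x_0+\delta]$ with $N=4m$. This gives $|u^{(j)}|\leq C\mu(\delta)^{3/4}$ for $j\leq m$, with $C$ independent of $\delta$. Since $x_0\neq0$, \eqref{ineq} implies
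$$\mu(\delta)\leq C\delta\mu(\delta)+C\mu(\delta)^{3/2}.$$
As $\mu(\delta)\to0$ for $\delta\to0$, we get $\mu(\delta)=0$ for small $\delta$. The left side of $x_0$ is treated in the same way. \qed

\begin{lem}\label{lemdist}
i) At a hyperbolic point there is only one distinguished germ.

ii) If two distinguished structures on an interval have the same infinite jet at one point, then they coincide.

iii) At a limit of hyperbolic points there is at most one distinguished germ.
\end{lem}

{\bf Proof.} i) Consider a linear chart with multiplier $k$. Let $w$, with $w(0)=0$, be the potential of a distinguished germ at its origin. This germ is the pull-back by some $\gamma\in\Gamma$ of the standard structure of a second linear chart, with multiplier $\bar k$. Put $z=\gamma(0)$.

Suppose that $z=0$. By Theorem~\ref{Thfix} the holonomy group of a point is commutative, since commutators have derivative one. So the germ $\gamma^{-1}(\bar k\gamma(x))$ commutes with $x\mapsto kx$. A smooth germ that commutes with a linear contraction is linear. Hence $\gamma^{-1}(\bar k\gamma(x))=\bar kx$. For the same reason $\gamma$ is then linear, and $w=0$.

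Suppose that $z\neq0$. Call a point of $S'(T)$ \emph{degenerate} if all the derivatives $\partial_p^\nu H$, $\nu\neq0$, vanish at it. The set of degenerate points is closed, and by \eqref{coh} it is $\Gamma$-invariant. The function $H$ of the first chart is constant on the fibre over $0$. So the function $H$ of the second chart is constant on the fibre over $z$, and by \eqref{tay} all the constants $A_\nu$ of the second chart vanish. Thus $\sigma_w$ consists of degenerate points. The same is true for the sections with potentials $w(k^nx)$, and these converge to the zero section. Hence, in the first chart too, $H$ vanishes to infinite order along $p=0$.

For small $x\neq0$ choose $n$ with $k^2<|k^{-n}x|\leq k$. For $p$ in a compact set and any $N$, \eqref{scal} gives
$$H(x,p)=H(k^{-n}x,k^np_1,k^{2n}p_2,\dots)=O(k^{nN})=O(|x|^N).$$
Since $w=H\circ\sigma_w$, all derivatives of $w$ vanish at $0$. So the two structures have the same infinite jet there. By Lemma~\ref{lemUC}, applied in the second chart at $z$, their germs coincide.

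ii) The set of points where the jets agree is closed. To see that it is open, move such a point to a linear chart in which the first structure becomes standard. Then apply i) if its image is the origin, and Lemma~\ref{lemUC} otherwise.

iii) Two distinguished germs are represented by distinguished structures on a common interval. This interval contains a hyperbolic point, so i) and ii) apply. \qed

\begin{lem}\label{lemv}
Let $v$ be a vector field on the half $(0,1)$ of a linear chart. If $v$ is invariant under $x\mapsto kx$ and its local flow preserves $\lambda$, then $v$ is a constant multiple of $\xi=x\partial_x$.
\end{lem}

{\bf Proof.} For a vector field $w=w(x)\partial_x$ with lift $\tilde w$ to $S'$, put $K(w)=\tilde wH+w'$. Then $L_{\tilde w}\lambda=dK(w)$, and
$$K([w_1,w_2])=\tilde w_1K(w_2)-\tilde w_2K(w_1).$$
By assumption, $K(v)$ is constant. We have $\tilde\xi=x\partial_x-\sum jp_j\partial_{p_j}$, so by \eqref{tay} the function $K(\xi)-1$ vanishes to infinite order along $p=0$. Hence so do $K([\xi,v])$ and $K([v,[\xi,v]])$.

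Let $\tau=\ln x$, and denote $\partial_\tau$ by a dot. The fields invariant under $x\mapsto kx$ are $w=y(\tau)\xi$ with $y$ of period $\ln k$. At $p=0$ we have $\tilde w=w\partial_x-\sum w^{(j+1)}\partial_{p_j}$, and $w'=y+\dot y$. Therefore
$$K(w)|_{p=0}=\Big(1-\sum_{j\geq1}A_j\,\partial_\tau(\partial_\tau-1)\cdots(\partial_\tau-j+1)\Big)(y+\dot y).$$
The mean value of this function over a period equals that of $y$. If $v=a(\tau)\xi$, then $[v,[\xi,v]]=(a\ddot a-\dot a^2)\xi$. So the mean value of $a\ddot a-\dot a^2$ is zero. It equals the mean value of $-2\dot a^2$, and thus $a$ is constant. \qed

\section{Almost affine foliations}

Let $\F$ be a transversely oriented foliation on a closed manifold $M$. A leaf is \emph{hyperbolic} if its holonomy group contains a hyperbolic germ. By a \emph{fibred component} we mean a connected open saturated set $O$ with two properties. The leaves in $O$ are the fibres of a submersion $\pi:O\to\Real/\Z$, and $\partial O$ is a non-empty finite union of compact hyperbolic leaves.

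Suppose that a transverse affine structure is given near $\partial O$. Consider a boundary leaf and a side of it that faces $O$. On a short transversal choose an affine coordinate $x$ that vanishes on the leaf and is positive on this side. The holonomy contains a contraction $x\mapsto kx$. A lift $t(x)\in\Real$ of $\pi$ is strictly monotone and satisfies $t(kx)=t(x)+n$ for some integer $n\neq0$. So the potential $u(t)=\ln|dx/dt|$ is defined on a half-line and extends to $\Real$ by the rule
$$u(t+n)=u(t)+\ln k.$$
We call the functions $u(t+j)$, $j\in\Z$, obtained from all such sides, the \emph{boundary potentials} of $O$. Up to additive constants there are finitely many of them. Their differences play the role of the Mather invariant of a diffeomorphism of an interval \cite{Yoc2}.

\begin{defin}\label{defAA}
The foliation $\F$ is \emph{almost affine} if there are disjoint fibred components $O_1,\dots,O_r$, $r\geq0$, and a transverse affine structure for the restriction of $\F$ to a neighborhood of $M\setminus\bigcup O_i$, such that the following holds. The difference $w$ of any two boundary potentials of the same $O_i$ is periodic, and either $w$ is constant, or there is no point at which all the derivatives $w',w'',\dots$ vanish.

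A foliation that is not transversely orientable is almost affine if its transversely oriented double covering is.
\end{defin}

The periodicity means that all boundary potentials of $O_i$ have the form $\kappa t+(\text{periodic})$ with the same $\kappa\neq0$. Then $\kappa t\to-\infty$ at every boundary leaf. So the transverse orientation points into $O_i$ along the whole boundary, or out of $O_i$ along the whole boundary, as for a Reeb component. In particular, no closed transversal meets $\partial O_i$.

\begin{prop}\label{propsuff}
If $\F$ is almost affine and $X=M/\F$, then $\CL_1=0$ in $H^2(S'(X))$ and $\GVL=0$ in $H^3(S''(X)/\Z)$.
\end{prop}

{\bf Proof.} Primitives can be averaged over a double covering, so we assume that $\F$ is transversely oriented. We will construct forms $\lambda$ and $\beta$ on $S'(X)$ with
\begin{equation}\label{lb}
d\lambda=cl_1,\qquad d\beta=\lambda\wedge cl_1.
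\end{equation}
This suffices, because then $gvl=d(\beta-\theta_1\wedge\lambda)$.

Over $M\setminus\bigcup O_i$ we put $\lambda=\lambda_u$ for the given affine structure, and $\beta=0$. Now fix $O_i$. Write its distinct boundary potentials as $u_a=\kappa t+w_a$, $a=1,\dots,s$, with periodic $w_a$ of mean zero. The shift $t\mapsto t+1$ permutes the $w_a$. By compactness, there are $l$ and $\delta>0$ such that for every $t$ the vectors
$$P_a(t)=(u_a'(t),\dots,u_a^{(l)}(t))\in\Real^l$$
are at distances greater than $3\delta$ from each other. Let $\chi$ be a smooth function on $\Real^l$, equal to one in the ball of radius $\delta/2$ about the origin and to zero outside the ball of radius $\delta$. Put
$$G=\sum_aw_a(t)\,\chi\big((p_1,\dots,p_l)-P_a(t)\big),\qquad\lambda=(\kappa-p_1)dt+dG,\qquad\beta=p_1\,dG\wedge dt.$$
These forms are invariant under the shift and satisfy \eqref{lb}. We pull them back by $\pi$ to the transversals in $O_i$. Within the distance $\delta/2$ from $P_a(t)$ we have $\lambda=\lambda_{u_a}$ and $\beta=0$.

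It remains to look at a boundary leaf. Let $x>0$ be the affine coordinate that defines $u_a$. A structure with potential $\phi(x)$ has potential $\phi(x(t))+u_a(t)$ in the coordinate $t$. The functions $x^{(j)}(t)/x(t)$ are periodic, so $x^{(j)}(t)=O(x)$. Consequently, a jet with bounded $p_1,\dots,p_l$ in the coordinate $x$ is at distance $O(x)$ from $P_a(t)$ in the coordinate $t$. Thus every point of $S'$ over the boundary leaf has a neighborhood in which $\lambda=\lambda_u$ and $\beta=0$. Hence the forms are smooth. They are holonomy invariant over each $O_i$ by construction, and over the complement because the affine structure is invariant there. \qed

\medskip

The form $\lambda$ just constructed is defined on $S'_{l+1}(X)$. On the other hand, suppose that a primitive is defined on $S'_m(X)$, and let $u$, $\bar u$ be adapted structures on an interval. Then $u-\bar u=H\circ\sigma_u-H\circ\sigma_{\bar u}+{\rm const}$, which gives the following restriction:
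\begin{equation}\label{crit}
\begin{gathered}
u-\bar u\text{ has the same value at all points}\\
\text{where its derivatives of orders }1,\dots,m-1\text{ vanish.}
\end{gathered}
\end{equation}

\begin{ex}\label{extorus}
On the torus with coordinates $\vartheta\in\Real/\Z$ and $y\in\Real/2\pi\Z$, consider the transversely affine foliation with local first integral $e^\vartheta\sin y$. It consists of two Reeb annuli, which are fibred by $t=\vartheta+\ln|\sin y|$. Given a $1$-periodic function $w$, define a circle diffeomorphism $h$ by
$$e^{h(t)}=\int_{-\infty}^te^{s+w(s)}ds.$$
Cut the torus along $y=\pi/2$ and glue it back by $(t,y)\mapsto(h(t),y)$. We obtain a foliation $\F_w$ of the torus. The boundary potentials of the modified annulus are $t$ and $h(t)+\ln h'(t)=t+w(t)$. The invariant affine structure near a hyperbolic leaf is unique. So $\F_w$ is affine if and only if $w$ is constant, and it is almost affine if and only if $w$ is constant or $w'$ has no zero of infinite order.

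Take $w'=\sin^{2r-1}(2\pi t)$, $r\geq1$. By the proof of Proposition~\ref{propsuff}, $\CL_1$ is trivial over $S'_{2r+1}$. It is non-trivial over $S'_{2r}$. Indeed, both boundary potentials are distinguished for any primitive, and \eqref{crit} with $m=2r$ fails at the points $t=0$ and $t=1/2$.
\end{ex}

\section{Necessary and sufficient conditions for triviality}\label{secmain}

\begin{theorem}\label{Thinf}
Let $\F$ be a codimension-one foliation on a closed manifold $M$, and let $X=M/\F$. The following conditions are equivalent:

i) $\CL_1=0$ in $H^2(S'(X))$;

ii) $\GVL=0$ in $H^3(S''(X)/\Z)$;

iii) $\F$ is almost affine.
\end{theorem}

\begin{theorem}\label{Thtwo}
Under the same assumptions, the following conditions are equivalent:

i) $\CL_1=0$ in $H^2(S_2'(X))$;

ii) $\GVL=0$ in $H^3(S_2''(X)/\Z)$;

iii) $\DL=0$;

iv) $\F$ admits a transverse affine connection.
\end{theorem}

In the proofs we may assume that $M$ is connected and $\F$ is transversely oriented. Indeed, a primitive lifts to the double covering, and an affine connection on the covering can be averaged. Fix a one-dimensional foliation $\T$ transverse to $\F$, and take all transversals inside its leaves. We use the following classical facts, see \cite[Chapters 5, 6, 8, 9]{CC}.

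\begin{itemize}
\item[(F1)] The union of the compact leaves is closed (Haefliger). A compact leaf without holonomy has a neighborhood foliated as a product (Reeb). A minimal set that is neither $M$ nor a compact leaf contains a hyperbolic leaf (Sacksteder \cite{Sack}).

\item[(F2)] Let $O$ be a connected open saturated set. Its metric completion $\hat O$ is a manifold with finitely many boundary components. Each of them is identified with a leaf of $\F$, and these leaves make up $\partial O$. Moreover, $\hat O$ is the union of a compact set and finitely many closed subsets $B\times[0,1]$, called arms, in which every segment $\{y\}\times[0,1]$ is a leaf of $\T$ with both ends on $\partial\hat O$ (Dippolito \cite{Dip}).

\item[(F3)] If the leaves in $O$ have no holonomy, then there is a topological flow $\Phi$ on $O$ whose orbits are the leaves of $\T|_O$ and which maps leaves of $\F$ onto leaves of $\F$ (\cite[Theorem 9.2.1]{CC}, going back to \cite{Sack,Im}). Consequently, the leaf space of the universal covering of $O$ is a line $\ell$, and every lifted orbit is mapped diffeomorphically onto $\ell$. The group $\pi_1(O)$ acts on $\ell$ through an Abelian group $\Lambda$ that acts freely, and $O/\F=\ell/\Lambda$.
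\end{itemize}

{\bf Proof of Theorem \ref{Thinf}.} By Proposition~\ref{propsuff} and \eqref{known}, it remains to show that i) implies iii). Fix an invariant primitive $\lambda$. If $\F$ has no holonomy, then it is transversely affine by Corollary~\ref{corwh}. So assume that it has holonomy. By Theorem~\ref{Thfix}, every leaf with non-trivial holonomy is hyperbolic.

\smallskip

{\it Step 1. There is a distinguished germ at every point.}
Leaves that pass close to a compact hyperbolic leaf accumulate on it and are not compact. By (F1), the union of the compact leaves without holonomy is therefore open and closed. It is not all of $M$, so it is empty. Hence all compact leaves are hyperbolic, and there are finitely many of them. By (F1), every minimal set now contains a hyperbolic leaf. The closure of any leaf contains a minimal set, so every leaf passes through a linear chart. This proves the claim.

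Let $Z$ be the closure of the union of the hyperbolic leaves. By Lemma~\ref{lemdist}, the distinguished germ is unique at each point of $Z$. In Steps 2--4, $O$ is a component of $M\setminus Z$. It has no holonomy, and we use the notation of (F2) and (F3).

\smallskip

{\it Step 2. Every distinguished germ in $O$ can be continued to $\partial\hat O$.}
Up to holonomy, such a germ is the germ of the standard structure at a point $x_0\notin Z$ of a linear chart, say $x_0>0$. Let $J=(b,b')$ be the component of $(0,1)\setminus Z$ containing $x_0$. If $b=0$, then $J$ is an end of an orbit of $\Phi$, and it abuts on a hyperbolic leaf. If $b>0$, then $kb<kx_0<b$, because $Z$ is invariant. After replacing $x_0$ by $kx_0$, both ends of $J$ lie in $Z\cap(0,1)$, and $J$ is a whole orbit. In both cases the standard structure is defined on $J$ and at those of its ends that lie in $Z\cap[0,1)$.

\smallskip

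{\it Step 3. If some component $L$ of $\partial\hat O$ has trivial holonomy, then the distinguished germ is unique at every point of $O$.}
We may assume that $\T$ enters $O$ along $L$. For $y\in L$ let $J_y$ be the orbit of $\Phi$ issuing from $y$. The holonomy along a path in $L$ from $y$ to $y'$ maps an initial arc of $J_y$ to an initial arc of $J_{y'}$, and it commutes with $\Phi$. So it extends to an equivariant bijection $J_y\to J_{y'}$. This bijection does not depend on the path, since $L$ has no holonomy. We obtain a continuous, open, injective map $j:L\times\Real\to O$ that sends $\{y\}\times\Real$ equivariantly onto $J_y$ and each $L\times\{t\}$ onto an open subset of a leaf.

The set $j(L\times\{t\})$ is closed in $O$. Indeed, suppose that $j(y_n,t)$ converges in $O$. If the points $y_n$ left every compact subset of $\hat O$, they would lie in the arms, and the whole orbits $J_{y_n}$ would leave every compact subset. So a subsequence of $y_n$ converges to some $y\in L$, and the limit is $j(y,t)$. Hence $j(L\times\{t\})$ is an entire leaf. The image of $j$ is then saturated by both $\F$ and $\T$, so it is $O$. Thus $O=L\times\Real$, the group $\Lambda$ is trivial, and every orbit issues from $L$.

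In particular, no boundary leaf of $O$ is hyperbolic, and the interval $J$ of Step~2 is a whole orbit. So every distinguished germ on $\ell$ extends to a distinguished structure on $\ell$. Near the end of $\ell$ corresponding to $L$, this structure is given by the unique distinguished germ along $L$. By Lemma~\ref{lemdist}, ii), all these structures coincide.

\smallskip

{\it Step 4. If all components $L$ of $\partial\hat O$ are hyperbolic, then either the distinguished germ is unique at every point of $O$, or $O$ is a fibred component.}
The half of a small linear chart at a point of $L$ that lies in $O$ is mapped onto a half-line of $\ell$. The contraction $x\mapsto k_Lx$ induces an element $f_L\in\Lambda$ that moves points towards the infinite end of this half-line, and $c(f_L)=\ln k_L<0$. The standard structure extends to an $f_L$-invariant distinguished structure $u_L$ on $\ell$, which is well defined up to the action of $\Lambda$. By Step~2 and Lemma~\ref{lemdist}, every distinguished germ on $\ell$ is a germ of a $\Lambda$-translate of some $u_L$.

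Apply Corollary~\ref{corkappa} to the subgroup generated by the finitely many elements $f_L$. They become translations by numbers $s_L$ with $\kappa s_L<0$. So all the $s_L$ have the same sign, and all components of $\partial\hat O$ correspond to the same end of $\ell$. Hence no leaf of $\T|_O$ has both ends on $\partial\hat O$. By (F2) there are no arms, and $\hat O$ is compact. Therefore the boundary leaves are compact and $\Lambda$ is finitely generated.

Now apply Corollary~\ref{corkappa} to the whole group $\Lambda$. In the resulting coordinate $t$,
\begin{equation}\label{per}
u_L(t+s_L)-u_L(t)=\ln k_L=\kappa s_L,
\end{equation}
so $u_L-\kappa t$ is periodic.

Suppose that $\Lambda$ is not cyclic. Then the flow of $\partial_t$ preserves $\lambda$. By Lemma~\ref{lemv}, in the linear chart at $L$ the field $\partial_t$ is a constant multiple of $x\partial_x$. So $u_L=\ln|dx/dt|$ is an affine function of $t$, and by \eqref{per} it equals $\kappa t+{\rm const}$. All the structures $u_L$ and their translates therefore coincide, and the distinguished germ is unique.

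Suppose that $\Lambda$ is cyclic. Then $O\to\ell/\Lambda$ makes $O$ a fibred component, and its boundary potentials are the translates of the $u_L$. By \eqref{per}, their differences are periodic. By Lemma~\ref{lemdist}, ii), a difference whose derivatives all vanish at one point is constant.

\smallskip

{\it Step 5.} Let $O_1,\dots,O_r$ be the fibred components found in Step~4. Their number is finite, since there are finitely many compact leaves. Outside $W=\bigcup O_i$ the distinguished germ is unique, and hence holonomy invariant. These germs form a transverse affine structure on $M\setminus\overline W$. Along each compact leaf in $\partial W$, they extend to a distinguished transverse affine structure on a tubular neighborhood. By uniqueness, it agrees with the previous structure outside $\overline W$. We have obtained an affine structure near $M\setminus W$, and by Step~4 it satisfies Definition~\ref{defAA}. \qed

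\medskip

{\bf Proof of Theorem \ref{Thtwo}.} By \eqref{known}, it remains to show that i) implies iv). The case without holonomy is covered by Corollary~\ref{corwh}. Otherwise, carry out the previous proof with a primitive $\lambda$ defined on $S_2'(X)$. Any two boundary potentials of a component $O_i$ are adapted, and their difference is periodic. By \eqref{crit} with $m=2$, the maximum and the minimum of this difference are equal, so it is constant. Thus the distinguished germ is unique in the $O_i$ as well. These germs form a transverse affine structure on $M$. \qed

\begin{cor}
Suppose that $M$ is closed and that every compact leaf of $\F$ meets a closed transversal. Then each of the classes $\CL_1\in H^2(S'(M/\F))$ and $\GVL\in H^3(S''(M/\F)/\Z)$ is trivial if and only if $\F$ admits a transverse affine connection.
\end{cor}

{\bf Proof.} The assumption passes to the double covering. No closed transversal meets the boundary of a component $O_i$ from Definition~\ref{defAA}, so there are no such components. \qed

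\medskip

The compactness of $M$ cannot be dropped.

\begin{ex}
Glue the domains $\{(x,s):x>0\text{ or }s<0\}$ and $\{(y,s):y>0\text{ or }s>0\}$ by the map $y=x^2$, $x>0$, and foliate the resulting surface by vertical lines. The leaf space $X$ consists of two lines glued along the positive half-lines. It has no affine connection, since the term $y''/y'=1/x$ in the transformation law is unbounded.

In the coordinate $\tau=\ln x$, the standard structures of the two lines have potentials $\tau$ and $2\tau$. Put $\lambda=-p_1d\tau+d(\tau\chi(p_1))$, where $\chi=1$ near $1$ and $\chi=2$ near $2$. In this coordinate, bounded jets near the origin of the first line have $p_1$ close to $1$, and those near the origin of the second line have $p_1$ close to $2$. There $\lambda$ equals the form $\lambda_u$ of the corresponding standard structure. So $\lambda$ extends to $S_2'(X)$, and $\CL_1=0$ in $H^2(S_2'(X))$.
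\end{ex}

\section{Conclusion}

For a codimension-one foliation $\F$ on a closed manifold, with leaf space $X$, the triviality conditions are related as follows:
$$
\xymatrix@C=1.5pc{
\F\text{ is affine}\ar@{<=>}[r]\ar@{=>}[d] & \CL_1=0\in H^2(S_2'(X))\ar@{<=>}[r] & \GVL=0\in H^3(S_2''(X)/\Z)\\
\F\text{ is almost affine}\ar@{<=>}[r] & \CL_1=0\in H^2(S'(X))\ar@{<=>}[r] & \GVL=0\in H^3(S''(X)/\Z).
}
$$
The vertical implication can be reversed when every compact leaf meets a closed transversal. Example~\ref{extorus} shows that it cannot be reversed in general, and that no fixed finite order of frames suffices for the lower row.

The class $\GVL\in H^3(S''(X))$ is not in the diagram. It is trivial for almost affine foliations, and Corollary~\ref{corwh} decides its triviality for foliations without holonomy. We do not obtain a criterion for it in general. The Reeb foliations of \cite{BGG} show that such a criterion must depend on finer properties of the holonomy.

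\begin{thebibliography}{99}

\bibitem{BEG} Ya.~V.~Bazaikin, Yu.~D.~Efremenko, A.~S.~Galaev, On Losik classes of diffeomorphism pseudogroups. arXiv:2505.20778.

\bibitem{BG} Ya.~V.~Bazaikin, A.~S.~Galaev, Losik classes for codimension-one foliations. arXiv:1810.01143.

\bibitem{BGG} Ya.~V.~Bazaikin, A.~S.~Galaev, P.~Gumenyuk, Non-diffeomorphic Reeb foliations and modified Godbillon-Vey class. arXiv:1912.01267.

\bibitem{CC} A.~Candel, L.~Conlon, Foliations I. Graduate Studies in Mathematics 23, Amer. Math. Soc., 2000.

\bibitem{Dip} P.~R.~Dippolito, Codimension one foliations of closed manifolds. Ann. of Math. 107 (1978), 403--453.

\bibitem{FK} B.~Fayad, K.~Khanin, Smooth linearization of commuting circle diffeomorphisms. Ann. of Math. 170 (2009), 961--980; arXiv:math/0605214.

\bibitem{Fuchs} D.~B.~Fuks, Cohomology of infinite-dimensional Lie algebras. Consultants Bureau, 1986.

\bibitem{Her} M.~R.~Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. Publ. Math. IH\'ES 49 (1979), 5--233.

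\bibitem{Im} H.~Imanishi, On the theorem of Denjoy-Sacksteder for codimension one foliations without holonomy. J. Math. Kyoto Univ. 14 (1974), 607--634.

\bibitem{L90} M.~V.~Losik, On some generalization of a manifold and its characteristic classes. Funct. Anal. Appl. 24 (1990), 26--32.

\bibitem{L15} M.~V.~Losik, Orbit spaces and leaf spaces of foliations as generalized manifolds. arXiv:1501.04993.

\bibitem{MT} S.~Morita, T.~Tsuboi, The Godbillon-Vey class of codimension one foliations without holonomy. Topology 19 (1980), 43--49.

\bibitem{Nakai} I.~Nakai, Separatrices for non solvable dynamics on $\mathbb{C},0$. Ann. Inst. Fourier 44 (1994), 569--599.

\bibitem{Navas} A.~Navas, Groups of circle diffeomorphisms. University of Chicago Press, 2011.

\bibitem{Sack} R.~Sacksteder, Foliations and pseudogroups. Amer. J. Math. 87 (1965), 79--102.

\bibitem{St} S.~Sternberg, Local $C^n$ transformations of the real line. Duke Math. J. 24 (1957), 97--102.

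\bibitem{Yoc} J.-C.~Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne. Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\bibitem{Yoc2} J.-C.~Yoccoz, Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle. Ast\'erisque 231 (1995), 89--242.

\end{thebibliography}

\end{document}
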